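\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf Reversal of Meson Thermalization\\ in External Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the D3/D7 model of meson thermalization by baryon injection, a magnetic field $B$ was
found numerically to shorten the thermalization time up to a certain field, beyond which the
trend reverses for an unknown reason. We solve the model analytically at weak and at strong
field and show that the reversal is due to the chiral condensate. At weak field the condensate
produces a delay of order $|B|^3$, which competes with the speed-up of order $B^2$. We compute
both coefficients. They account for the earlier fits and place the reversal near the observed
field. At strong field we prove that, for a linearly growing density, the thermalization time
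increases as $B^{1/6}$, so it has a minimum at finite $B$. If the injection lasts long enough
and then stops, the trend reverses a second time.
\end{abstract}

\tableofcontents

\section{Introduction and Results}
The matter created in a heavy ion collision starts to behave as a fluid within about
$1\,$fm/c. During the same interval it is exposed to a strong magnetic field \cite{KMW}, and one
would like to know whether this field helps or hinders thermalization. At strong coupling the
question can be studied with the AdS/CFT correspondence \cite{Mal}.

Quarks are described in this framework by probe D7-branes in $AdS_5\times S^5$ \cite{KK}, and
mesons by the fluctuations of these branes. Thermalization of the meson sector is associated
with a horizon on the probe \cite{DNT}. Hashimoto, Iizuka and Oka \cite{HIO} showed that
injecting baryon charge produces an apparent horizon in the effective metric of the mesons. They
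defined the thermalization time $t_{th}$ as the earliest boundary time at which a signal from
this horizon arrives. Other brane intersections were treated in \cite{AE0}.

Ali-Akbari and Ebrahim \cite{AE} added a constant magnetic field. For one choice of parameters
they found numerically that $t_{th}$ decreases with $B$. The decrease was fitted by $B^2$ at weak
field and by $B^{1.435}$ over a wider range. They also saw the trend reverse around $B=20$, and
left this unexplained. Later numerical studies found that a magnetic field delays thermalization
in the D4/D6 model \cite{Rez}, delays meson melting in a Vaidya background \cite{Vai}, and has
little effect in the gluon sector \cite{FY}. To our knowledge the field dependence in the model of
\cite{AE} has not been derived, and its strong field behaviour is unknown.

We derive both here. Set the AdS radius to one and let $b=2\pi\alpha'|B|=\sqrt2\,\pi|B|/\sqrt\lambda$.
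For a baryon density $n_B\omega t$, let $A=4\sqrt2\,\pi^2n_B\omega/\sqrt\lambda$. Our results for
this linear ramp are the following.
\begin{itemize}
\item At weak field,
\be\label{r1}
t_{th}=t_0\Big[1-\frac{\beta^2-C\beta^3}{8}+O(\beta^4)\Big],\qquad \beta=bz_0^2 .
\ee
Here $t_0$ and $z_0$ are the thermalization time and horizon depth at $B=0$. The constant
$C\approx2.22$ is an explicit multiple of the squared chiral condensate. For the parameters of
\cite{AE}, the two terms give a minimum at $B\approx20$.
\item At strong field,
\be\label{r2}
t_{th}\simeq\Big(\frac{\sqrt b}{\Gamma^2A}\Big)^{1/3}\propto
\frac{\lambda^{1/12}|B|^{1/6}}{(n_B\omega)^{1/3}},
\ee
where $\Gamma$ is fixed by the tip of the brane and $\Gamma^{-2/3}\approx3.1$.
\item Hence $t_{th}$ attains its minimum at a finite field
$B_*\propto\lambda^{1/4}(n_B\omega)^{1/2}$, for all values of $\lambda$, $n_B$ and $\omega$.
On the chirally symmetric embedding there is no reversal for any injection profile.
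\item If the injection stops at time $1/\omega$, then $t_{th}$ tends to $1/\omega$ from above as
$B\to\infty$. When $1/\omega>t_0$, the trend therefore reverses at least twice.
\end{itemize}
We obtain \eqref{r1} and \eqref{r2} for every power law injection. The strong field results rest
on the fact that the magnetized vacuum has no apparent horizon before the injection, which we
prove in section \ref{s2}.

As in \cite{AE}, the brane is held at its static embedding while the charge falls in. In
subsection \ref{move} we let it move, for a sudden injection, and find that the cubic term
remains a delay.

\section{The Massless D7-Brane Embedding}\label{s2}
The background is
\be
ds^2=u^2(-dt^2+d\vec x^{\,2})+u^{-2}(d\rho^2+\rho^2d\Omega_3^2+d\sigma^2+\sigma^2d\varphi^2),
\qquad u^2=\rho^2+\sigma^2 .
\ee
A static D7-brane $\sigma(\rho)$ with $F_{xy}=B$ has Lagrangian $-W\sqrt{1+\sigma'^2}$, where
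$W=\rho^3\sqrt{1+b^2/u^4}$. Its equation of motion is
\be\label{eom}
\frac{\sigma''}{1+\sigma'^2}=-\frac{3\sigma'}{\rho}-\frac{2m(\sigma-\rho\sigma')}{u^2},
\qquad m\equiv\frac{b^2}{b^2+u^4}.
\ee
The vacuum of the massless theory is a smooth, even, positive solution that vanishes at infinity
\cite{FJRV,EMS}. We take this solution as given. By scaling,
$\sigma(0)=s\sqrt b$ and $\sigma\simeq c\,b^{3/2}/\rho^2$, where $c$ measures the condensate. The
published values are $c=0.226$ \cite{FJRV} and $s=0.139/\sqrt{0.09}\approx0.463$ \cite{AE}. We
use them only to quote numbers.

For $b=1$, equation \eqref{eom} gives at the two ends
\be\label{ends}
\sigma=s-\frac{m_0\rho^2}{4s}+O(\rho^4),\qquad
\sigma=\frac{c}{\rho^2}\Big(1-\frac1{4\rho^4}+O(\rho^{-6})\Big),
\ee
with $m_0=1/(1+s^4)$. Both series can be differentiated term by term. In particular, the equation
is regular and analytic in the variable $\rho^{-2}$ at infinity.

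Light on the brane takes the time
\be
z=\int_\rho^\infty\frac{\sqrt{1+\sigma'^2}}{u^2}\,d\rho
\ee
to reach the boundary. The tip lies at $z=\ell/\sqrt b$, with $\ell$ a finite number. The horizon
equation will involve the functions
\be\label{GM}
P=\frac{1}{u^4(1+\sigma'^2)^{2\kappa}},\qquad G=\partial_z\ln P,\qquad
M=-\frac{\partial_z(PW^2)}{P}.
\ee
The model of \cite{AE} has $\kappa=1/2$. We keep $0\le\kappa\le1$ arbitrary.

\subsection{A Monotonicity Property}
We now prove that
\be\label{Mpos}
M>0\qquad\text{for }0<z<\ell/\sqrt b .
\ee
The argument uses only \eqref{eom} and \eqref{ends}. Set $b=1$ and define angles by
$\tan\theta=\sigma/\rho$, $\tan\psi=-\sigma'$ and $\phi=\theta+\psi$. With
$d\tau=\sqrt{1+\sigma'^2}\,d\rho/u$, and subscripts denoting derivatives, \eqref{eom} becomes
\be
\theta_\tau=-\sin\phi,\qquad(\ln u)_\tau=\cos\phi,\qquad
\phi_\tau=3\tan\theta\cos\phi-(4-2m)\sin\phi .
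\ee
Just off the tip $\phi$ is slightly below $\pi/2$. Since $\phi_\tau<0$ at $\phi=\pi/2$ and
$\phi_\tau>0$ at $\phi=0$, we have $0<\phi<\pi/2$ throughout. Thus $r=\ln u$ is a good coordinate.
The positive variables $k=\tan\phi/\tan\theta$ and $Y=\tan\theta\tan\phi$ obey
\be\label{sys}\begin{split}
m_r&=-4m(1-m),\\
k_r&=k^2-(4-2m)k+3-kY\big[(4-2m)k-4\big],\\
Y_r/Y&=3/k-k-4+2m-Y\big[(4-2m)k-2\big].
\end{split}\ee
By \eqref{ends}, at the tip $Y\to\infty$ and $k\to2/(2-m_0)>2m_0$. Near the boundary
$k=3-m+O(m^{3/2})$.

The function $M$ has the sign of $E=\frac12\partial_r\ln(PW^2)$. Using
$\psi_r=3\tan\theta-n\tan\phi$, where $n=3-2m$, we find
\be
E=3Y+1-2m-\frac{2\kappa Y\delta}{1+Y},\qquad\delta=\Big(1-\frac1k\Big)(3-nk).
\ee
Maximizing over $k$ gives $\delta\le(\sqrt3-\sqrt n)^2<1$. So $E>0$ whenever $m\le1/2$. For
$m>1/2$ we need a lower bound on $Y$, which we obtain in three steps.

\paragraph{Step 1: an excluded region.} Define
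\be
K=3-\frac{2m}{3},\qquad Y_0=\frac{m(2+m)}{3(9-8m)}\ \ge\ \frac{m^2}{9-8m}=\frac{m^2}{3(K-2m)} .
\ee
We claim that the solution never satisfies both $k\ge K$ and $Y\le Y_0$.

Let $J=(4-2m)K-4=8-\frac{26}3m+\frac43m^2$, so that $0<J<9-8m$. On the face $k=K$, $Y\le Y_0$,
\be
(k-K)_r=m\Big(2+\frac{16m}9\Big)-KYJ>m\Big(2+\frac{16m}9\Big)-m(2+m)>0 .
\ee
On the face $Y=Y_0$, $k\ge K$, we have
$3/k-k\le-2+(3-K)(1+1/K)\le-2+m$. Hence $Y_r/Y\le-6+3m$. Also
\be
\frac{(Y_0)_r}{Y_0}=-4+\frac{4m}{9-8m}-\frac{4m(1-m)}{2+m}\ge-\frac92+\frac{4m}{9-8m}.
\ee
With $j=9-8m$ it follows that
\be
\Big(\ln\frac Y{Y_0}\Big)_r\le\frac{19}8-\frac{3j}8-\frac9{2j}\le\frac{19}8-\frac{3\sqrt3}2<0 .
\ee
A solution that enters the region therefore stays in it as $r$ increases. This is impossible,
because $k=3-m+O(m^{3/2})<K$ near the boundary.

\paragraph{Step 2: a barrier.} We claim that $Z\equiv(k-2m)Y>m^2/3$ as long as $m\ge1/2$. This
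holds near the tip, where $Z\to\infty$. Suppose there is a first point with $Z=m^2/3$ and
$m\ge1/2$. There $k>2m$. Also $k<K$, since otherwise $Y\le Y_0$, contrary to Step 1.

From \eqref{sys} and the inequality $(4-2m)k-4\le(4-2m)(k-2m)$,
\be
\frac{Z_r}Y\ge6+16m-12m^2-(8-6m)k-\frac{6m}k-2Z\big[(4-2m)k-1\big].
\ee
At the point in question $-(m^2/3)_r/Y=8(1-m)(k-2m)$. Therefore
\be
\frac{(Z-m^2/3)_r}{Y}\ge h_m(k)\equiv6+4m^2-2mk-\frac{6m}k-\frac{2m^2}3\big[(4-2m)k-1\big].
\ee
The function $h_m$ is concave in $k$, and $h_m(2m)\ge1$. At the other endpoint we use $K\ge7/3$
and $m^4\le m^3$, and put $q=1-m\le1/2$:
\be\begin{split}
h_m(K)&=6-6m-2m^2+\frac{52}9m^3-\frac89m^4-\frac{6m}K\\
&\ge6-\frac{60}7m-2m^2+\frac{44}9m^3\ \ge\ \frac{20}{63}-\frac{44}{21}q+10q^2>0 .
\end{split}\ee
The last quadratic has negative discriminant. So $Z-m^2/3$ is strictly increasing at its first
zero, which is a contradiction.

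\paragraph{Step 3: the sign of $E$.} Let $m>1/2$ and $\bar k=\min(k,K)$. Steps 1 and 2 give
$\bar k>2m$ and $Y>m^2/[3(\bar k-2m)]$. Since $k>1$, we have
$\delta\le\frac23\max(0,3-n\bar k)$. Thus
\be
E\ge YN(\bar k)-(2m-1),\qquad N(\bar k)=\min\Big(3,\ \frac43n\bar k-1\Big),
\ee
and $N>0$ because $n\bar k\ge2mn\ge2$. It suffices to show
\be
m^2N(\bar k)\ge3(2m-1)(\bar k-2m)\qquad\text{for }2m\le\bar k\le K .
\ee
The left side is concave and the right side is linear, so we check the endpoints. The endpoint
$\bar k=2m$ is immediate. At $\bar k=K$ we need $N(K)\ge(2m-1)(9-8m)/m^2$. For $m\le7/8$ we have
$N(K)\ge26/9$, while the right side never exceeds $25/9$. For $m\ge7/8$ we have $N(K)\ge19/9$,
while the right side is at most $2$. This proves \eqref{Mpos}.

\section{Thermalization Time in the Magnetized Vacuum}
We recall the construction of \cite{HIO,AE}. Charge is sent in along the rays of constant
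$v=t-z$. It is described by a function $D(v)$, equal to $4\sqrt2\,\pi^2/\sqrt\lambda$ times the
baryon density and zero for $v<0$. The resulting field strength is
\be
2\pi\alpha'F_{t\rho}=\frac{D\sqrt{1+\sigma'^2}}{\sqrt{D^2+W^2}} .
\ee
In the effective metric of the scalar mesons, a surface of fixed $t$ and $z$ has area $V$ with
\be\label{area}
V^2\propto P\,(D^2+W^2).
\ee
The area found in \cite{AE} is \eqref{area} with $\kappa=1/2$. Rescaling the fluctuation by a
power of $1+\sigma'^2$ changes $\kappa$. For example, the displacement orthogonal to the
$(\rho,\sigma)$ plane has $\kappa=0$.

Along an outgoing ray $dv=-2dz$. We call a point trapped if $V$ does not grow along the outgoing
ray through it. By \eqref{GM} this means
\be\label{trap}
GD^2-4D\dot D\ge M,
\ee
where $\dot D$ is the right derivative. Equality defines the apparent horizon, and for
$\kappa=1/2$ it is the horizon equation of \cite{AE}. The thermalization time is
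\be
t_{th}=\inf\{\,v+2z:\ (v,z)\text{ is trapped}\,\}.
\ee
By \eqref{Mpos}, nothing is trapped before the charge arrives.

For comparison, on the symmetric embedding $\sigma=0$ the condition \eqref{trap} reads
\be\label{sym}
2z^6D(D-z\dot D)+b^2z^4\ge1 .
\ee
The left side increases with $b$. The earliest signal from the region $v>0$ is then a
non-increasing function of $b$, whatever the profile $D$. A reversal can only come from the
bending of the brane, that is, from the condensate.

We consider the power laws $D=Av^p$ with $p\ge1$, and the finite ramp $D=D_1\min(\omega v,1)$.
While it lasts, the finite ramp is the case $p=1$ with $A=D_1\omega$.

\subsection{Weak Magnetic Field}
For bounded $z$ and $b\to0$, only the large $\rho$ series in \eqref{ends} matters. Put
$\epsilon=c^2b^3z^6$. Up to terms of order $b^5$ we have $u^2=\rho^2(1+\epsilon)$,
$\sigma'^2=4\epsilon$ and $z=\rho^{-1}(1+\epsilon/7)$. To the same accuracy,
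\be
P=z^4\Big[1-\Big(\frac{18}7+8\kappa\Big)\epsilon\Big],\qquad
PW^2=z^{-2}\Big[1+b^2z^4-\Big(\frac{12}7+8\kappa\Big)\epsilon\Big],
\ee
and so
\be
G=\frac4z\Big[1-\Big(\frac{27}7+12\kappa\Big)\epsilon\Big],\qquad
M=\frac2{z^7}\Big[1-b^2z^4+(6+24\kappa)\epsilon\Big].
\ee
After multiplication by $z^7/2$, the condition \eqref{trap} becomes $F_0+F_1\ge0$, where
\be\label{F}\begin{split}
F_0&=2z^6D(D-z\dot D)-1,\\
F_1&=b^2z^4-\mathcal C(2z^6D^2)\,b^3z^6+O(b^5),\\
\mathcal C(X)&\equiv c^2\Big[6+24\kappa+\Big(\frac{27}7+12\kappa\Big)X\Big].
\end{split}\ee
The remainder is uniform for bounded $v$ and $z$, and so are its derivatives near the horizon.

Take $D=Av^p$ and use the variables $T=v+2z$ and $x=v/z$. Then
\be
F_0+1=2A^2T^{2p+6}f(x),\qquad f(x)=\frac{x^{2p-1}(x-p)}{(x+2)^{2p+6}} .
\ee
The earliest zero of $F_0$ lies at the maximum of $f$. The critical points with $x>p$ solve
$6x^2-11px+4p^2-2p=0$. This quadratic is negative at $x=p$, so there is exactly one such point
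and it is a nondegenerate maximum. We obtain
\be\begin{gathered}
x_p=\frac{11p+\sqrt{25p^2+48p}}{12},\\
z_0=\big[2A^2x_p^{2p-1}(x_p-p)\big]^{-1/(2p+6)},\qquad t_0=(x_p+2)z_0 .
\end{gathered}\ee
The case $p=1$ of this zero field problem, and the scaling with $A$, are in \cite{HIO}.

Since $F_1\to0$ uniformly, the earliest trapped point converges to this one as $b\to0$. There
$\partial_TF_0=(2p+6)/t_0$, $\partial_xF_0=0$ and $2z^6D^2=x_p/(x_p-p)$. By the implicit function
theorem the minimizing $x$ moves by $O(b^2)$, and $T$ moves by $-t_0F_1/(2p+6)+O(b^4)$. Hence
\be\label{weak}
\boxed{\ t_{th}=t_0\Big[1-\frac{\beta^2-C\beta^3}{2p+6}+O(\beta^4)\Big]\ }
\ee
with $\beta=bz_0^2$ and $C=\mathcal C\big(x_p/(x_p-p)\big)>0$. The cubic term is non-analytic in
$B$. It arises because the condensate scales as $|B|^{3/2}$ and enters quadratically.

After the end of a finite ramp $\dot D=0$, and $F_0$ vanishes at $z_1=(2D_1^2)^{-1/6}$ with slope
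$6/z_1$. The earliest signal from the rays $v\ge1/\omega$ therefore arrives at
\be\label{plateau}
t=\frac1\omega+2z_1\Big[1-\frac{\beta_1^2-\mathcal C(1)\beta_1^3}6+O(\beta_1^4)\Big],
\qquad\beta_1=bz_1^2 .
\ee

We now compare with \cite{AE}, where $\kappa=1/2$, $p=1$, $\lambda=10$, $n_B=34$ and $\omega=10$.
Then $A\approx6003$, $x_1\approx1.629$, $z_0\approx0.1039$, $z_1\approx0.1056$ and
$C\approx43.5\,c^2\approx2.22$. The relative shifts in \eqref{weak} and \eqref{plateau} are
\begin{align}
\delta t/t&=-2.87\times10^{-5}B^2\Big(1-\frac{|B|}{29.7}\Big)+O(B^4),\label{num}\\
\delta t/t&=-2.78\times10^{-5}B^2+O(|B|^3).
\end{align}
The coefficients fitted in \cite{AE} for the two branches are $29\times10^{-6}$ and
$28\times10^{-6}$. They agree with ours when read as coefficients of $B^2$, without the factor
$(2\pi\alpha')^2$ printed beside them. The first branch is that of a ramp which keeps growing,
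since $x_1z_0\approx0.17$ exceeds $1/\omega$.

The two terms in \eqref{num} have a minimum at $B\approx19.8$, which is where \cite{AE} saw the
reversal. Their logarithmic slope is $2-C\beta/(1-C\beta)$. It falls from $2$ to $0$ over this
range and equals $1.435$ at $B\approx11$, so the fitted power is naturally read as an effective
exponent. At the minimum $\beta\approx0.3$ is not parametrically small, and this location is only
an estimate. The existence of the minimum is proved below without any truncation.

Equation \eqref{weak} also fixes the dependence on the other parameters. For $p=1$ the leading
shift is $\delta t\propto-\lambda^{-3/8}(n_B\omega)^{-5/4}B^2$. This replaces the form
$(\lambda^7n_B^2\omega^2)^{-1/8}B^2$ inferred in \cite{AE}.

\subsection{Strong Magnetic Field}
The functions $G$ and $M$ scale as $G=b^{1/2}\hat G(\sqrt b\,z)$ and
$M=b^{7/2}\hat M(\sqrt b\,z)$, where hats refer to $b=1$. Define
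\be
d=\frac D{b^{3/2}},\qquad S(d)=\sup_{0<\hat z<\ell}\Big[\hat G-\frac{\hat M}{d^2}\Big].
\ee
By \eqref{trap}, a ray $v$ with $\dot D>0$ contains a trapped point if and only if
\be\label{crit}
4\dot D/D\le\sqrt b\,S(d).
\ee
At strong field $d$ is small, so we need $S$ in this limit.

Outside any neighbourhood of the tip the ratio $\hat G/\hat M$ is bounded above. Indeed
$\hat M>0$ by \eqref{Mpos}, and $\hat G/\hat M\simeq2\hat z^6$ near the boundary. For small $d$
the bracket in $S$ can therefore be non-negative only near the tip. There \eqref{ends} gives
\be\begin{aligned}
\hat G&=\gamma\rho\,\big(1+O(\rho^2)\big),&\gamma&=4-2m_0+\kappa m_0^2,\\
\hat M&=\mu\rho^5\big(1+O(\rho^2)\big),&\mu&=6(1+s^4)/s^2 .
\end{aligned}\ee
The bracket is thus non-negative only for $\rho=O(\sqrt d)$. When $\dot D\ge0$, every trapped
point consequently has
\be\label{near}
\sqrt b\,z=\ell-O(\sqrt d).
\ee
In this range the corrections $O(\rho^2)$ are $O(d)$. The function $\gamma\rho-\mu\rho^5/d^2$ is
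largest at $\rho^4=\gamma d^2/(5\mu)$, and so
\be\label{S}
S(d)=4\Gamma\sqrt d\,\big(1+O(d)\big),\qquad\Gamma^4=\frac{(\gamma/5)^5}{\mu} .
\ee

Now let $D=Av^p$ and define
\be
v_b=\Big(\frac{p^2\sqrt b}{\Gamma^2A}\Big)^{1/(p+2)},\qquad\eta=\frac1{b\,v_b^2}.
\ee
As $b\to\infty$ we have $\eta\to0$. On all rays with $v\le2v_b$ we have
$d\le2^pp^2\eta/\Gamma^2$, so \eqref{S} applies uniformly. The criterion \eqref{crit} becomes
\be
(v/v_b)^{(p+2)/2}\ge1+O(\eta).
\ee
The first ray with a trapped point is therefore $v=v_b(1+O(\eta))$. By \eqref{near}, trapped
points with $v\le2v_b$ lie at $z=\ell/\sqrt b-O(v_b\eta)$. Signals from rays with $v>2v_b$ arrive
later than those from the first ray, because $\ell/\sqrt b\ll v_b$. We conclude that
\be\label{strong}
\boxed{\ t_{th}=\Big(\frac{p^2\sqrt b}{\Gamma^2A}\Big)^{\frac1{p+2}}+\frac{2\ell}{\sqrt b}
+O\Big(b^{-1-\frac1{2p+4}}\Big)\ }
\ee
The thermalization time grows as $|B|^{1/(2p+4)}$, and $p=1$ gives \eqref{r2}. For $\kappa=1/2$
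and $s=0.463$ one has $\gamma\approx2.55$, $\mu\approx29.2$ and $\Gamma^{-2/3}\approx3.1$.

For the finite ramp, $d\le D_1b^{-3/2}$ on every ray. During the injection $\dot D/D\ge\omega$,
whereas $\sqrt b\,S(d)=O(b^{-1/4})$. So for large $b$ no ray with $v<1/\omega$ contains a trapped
point. Every ray with $v\ge1/\omega$ contains one, because $\dot D=0$ and $S>0$. By \eqref{near},
\be\label{finite}
t_{th}=\frac1\omega+\frac{2\ell}{\sqrt b}+O(b^{-5/4}).
\ee
In a sufficiently strong field the horizon cannot form until the injection has stopped.

\subsection{General Magnetic Field}
For $D=Av^p$, equation \eqref{weak} shows that $t_{th}<t_0$ at small $b>0$. Equation
\eqref{strong} shows that $t_{th}\to\infty$ at large $b$.

To see that the infimum over $b$ is attained, take fields $b_i\to b>0$ and trapped points with
bounded $v+2z$. Each of these points satisfies $G\ge4p/v$, which keeps it away from the tip. Each
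also satisfies $G/M\ge D^{-2}$, which then keeps it away from $z=0$ and $v=0$. A subsequence
converges to a trapped point of the field $b$. Hence $t_{th}$ is lower semicontinuous, and it
attains its minimum at some $0<b_*<\infty$.

The scaling of \eqref{trap} implies that $t_{th}/t_0$ depends on $b$ and $A$ only through $\beta$.
For the linear ramp it follows that
\be
B_*=\text{const}\times\lambda^{1/4}(n_B\omega)^{1/2},
\ee
and that the largest relative speed-up is independent of $\lambda$, $n_B$ and $\omega$. For
$\kappa=1/2$ the two-term approximation estimates the constant as $0.60$ and the speed-up as
$0.4\%$.

Finally, consider a finite ramp with $1/\omega>t_0$, where $t_0$ is the zero field time for $p=1$.
At weak field the horizon is seen before the ramp ends, so \eqref{weak} holds and $t_{th}<t_0$.
At strong field \eqref{finite} shows that $t_{th}$ exceeds $1/\omega$ and tends to it. Thus
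$t_{th}$ first drops below $t_0$, then rises above $1/\omega$, and finally falls back towards
$1/\omega$.

\subsection{Motion of the Brane}\label{move}
So far the embedding has been held fixed. At weak field the brane's displacement is of order
$b^{3/2}$ and enters the area quadratically. Its motion therefore cannot change the $b^2$ term,
but it can change the $b^3$ term. We estimate this effect in perturbation theory for a sudden
injection, $D=D_1$ for $v>0$, and for $\kappa=0$.

Behind the front the density is constant. Eliminating the gauge field gives the Lagrangian
$-\sqrt{D_1^2+W^2}\,\sqrt{1+\sigma'^2-\sigma_t^2/u^4}$. With $y=1/\rho$, the leading order equation
of motion is
\be
\partial_t(U\sigma_t)=\partial_y(U\sigma_y),\qquad U=y^{-1}\sqrt{1+D_1^2y^6}.
\ee
In the coordinates $(v,y)$ it reads $2\sqrt U\,\partial_y(\sqrt U\sigma_v)=\partial_y(U\partial_y\sigma)$.
We take the brane to be continuous across the front, so that $\sigma=cb^{3/2}y^2$ at $v=0$.
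Integrating along the front, with $\sigma=O(y^2)$ at the boundary, gives
\be
\sigma_v=cb^{3/2}y\,(2-I),\qquad I=\frac1{y\sqrt{U(y)}}\int_0^y\sqrt{U(y')}\,dy' .
\ee
The slope along an outgoing ray is then $d\sigma/dy=\partial_y\sigma-2\sigma_v=2cb^{3/2}y(I-1)$.
A fixed brane corresponds to $I=2$.

Put $\epsilon=c^2b^3y^6$. Just behind the front, $(D_1^2+W^2)/u^4$ is stationary along the
outgoing ray when
\be
2D_1^2y^6=1-b^2y^4+3(2I-1)\epsilon+O(b^4).
\ee
At $b=0$ the horizon is the line $y=z_1$, $v>0$. For small $b$ its earliest signal therefore
still comes from this point on the front.

The front arrives there at time $y(1+\epsilon/7)$. The return to the boundary takes a time
$u^{-1}(1+O(b^3))$. By causality in $AdS_5$ this time is at least $1/u=y(1-\epsilon/2)$. Adding
the two times gives
\be
t_{th}=2z_1\Big[1-\frac{\beta_1^2}6+a\,c^2\beta_1^3+O(\beta_1^4)\Big],\qquad a\ge I-\frac{19}{28}.
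\ee
Since $U(y')\ge1/y'$ and $D_1^2z_1^6=1/2$, we have $I\ge2(2/3)^{1/4}$. Hence $a>1.12$, to be
compared with $a=23/14\approx1.64$ for the fixed brane in \eqref{plateau}. The condensate still
delays the horizon at order $|B|^3$.

\section*{Concluding Remarks}
\begin{itemize}
\item The magnetic field has two opposite effects. Through the DBI determinant it moves the
horizon towards the boundary, as in \eqref{sym}. Through the condensate it closes off the brane at
a finite depth. Near this tip the gradient $G$ that traps outgoing rays vanishes, and it cannot
overcome the growth of the area caused by the incoming charge. The first effect dominates at weak
field and the second at strong field.

\item We have proved the reversal for all power laws and for finite ramps with $1/\omega>t_0$. For
shorter ramps, including the parameters of \cite{AE} when the ramp is actually stopped, we have
derived \eqref{plateau} and \eqref{finite}. The positive cubic term suggests a reversal there too,
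but we have not proved one. Nor have we shown that the minimum is unique.

\item The strong field results concern the model of \cite{AE}, in which the embedding is fixed and
the charge stays at the tip once it arrives. Including the motion of the brane and the pull of the
injected strings in this regime remains an open problem.
\end{itemize}

\end{document}
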